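\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\GRT}{\mathsf{GRT}}
\newcommand{\KV}{\mathsf{KV}}
\newcommand{\KRV}{\mathsf{KRV}}
\newcommand{\PaCD}{\mathsf{PaCD}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\lie}{\mathfrak{lie}_2}
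\newcommand{\rp}{\mathring{\rho}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title[Splitting the map from $\GRT_1$ to $\KRV$]{Splitting the map from the Grothendieck-Teichm\"uller group to the Kashiwara-Vergne group along the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Grothendieck-Teichm\"uller group $\GRT_1$ and the graded Kashiwara-Vergne group $\KRV$ are symmetry groups of homomorphic expansions, for parenthesised braids and for $w$-foams. Dancso, Hogan and Robertson realised the Alekseev-Torossian map $\GRT_1\to\KRV$ as an injection from automorphisms of chord diagrams to automorphisms of arrow diagrams. Conjecturally, this map is an isomorphism up to a central line.

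We prove that the map remains injective on every lower central quotient, and that the induced map of associated graded Lie algebras has a canonical left inverse. The left inverse is determined by the cap values of arrow diagram automorphisms. Modulo triple commutators, we also obtain a retraction of groups. These results hold with no restriction on weight or depth. The main step is a trace identity for divergence-free special derivations, which we derive by combining tensor products with middle convolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homomorphic expansion identifies a completed space of knotted objects with a graded space of diagrams, compatibly with all operations. Two such expansions differ by an automorphism of the space of diagrams. For parenthesised braids, the expansions are Drinfel'd associators, and the relevant automorphisms of parenthesised chord diagrams form the group $\Aut(\PaCD)\cong\GRT_1$ \cite{Dri90,BN98}. For $w$-foams, the suitably normalised expansions are solutions of the Kashiwara-Vergne (KV) equations \cite{BND17}, and the relevant automorphisms of arrow diagrams form the group $\Aut_v(\A)\cong\KRV$ \cite{DHaR23}.

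Alekseev and Torossian found an injective homomorphism $\rho:\GRT_1\to\KRV$ \cite{AT12,AET10}. Dancso, Hogan and Robertson \cite{DHoR22} constructed it diagrammatically, as an injection $\rp$ which makes the following square commute:
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Aut(\PaCD)\arrow[r,"\rp"]\arrow[d,"\tau"',"\cong"] & \Aut_v(\A)\arrow[d,"\Theta","\cong"']\\
\GRT_1\arrow[r,"\rho"] & \KRV.
\end{tikzcd}
\end{equation}
The Alekseev-Torossian conjecture predicts that $\KRV$ is the product of $\rho(\GRT_1)$ with a central copy of $\Q$.

\medskip

The left side of \eqref{eq:square} is now understood. Brown \cite{Bro12} showed that the Lie algebra $\grt$ contains a free Lie algebra on generators $\sigma_3,\sigma_5,\ldots$, and the recent proof of the Deligne-Drinfel'd conjecture \cite{Ope26,Wil26b,Hir26} shows that it contains nothing else. Much less is known about the right side. Naef and Willwacher \cite{NW25} verified the Alekseev-Torossian conjecture up to weight $29$ by computer. Raphael and Schneps \cite{RS} identified the linearised KV and double shuffle Lie algebras up to depth three, and Kuno \cite{Kun25} described the symmetric part of the KV Lie algebra by a quotient of the pentagon equation.

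This paper concerns the position of $\GRT_1$ inside $\KRV$ in all weights. Injectivity alone says little about this. An injective map of prounipotent groups can send a commutator of length $k$ to a product of longer commutators, or to a product of commutators of new generators. We show that the first never happens for $\rp$, and that new generators can be discarded consistently at every length. For a prounipotent group, write $\Gamma^1\supseteq\Gamma^2\supseteq\cdots$ for its closed lower central series, and $\gr=\bigoplus_k\Gamma^k/\Gamma^{k+1}$ for the associated graded Lie algebra.

\begin{thm*}[Theorem~\ref{thm:main}]
The map $\rp:\Aut(\PaCD)\to\Aut_v(\A)$ has the following properties.
\begin{enumerate}
\item For every $k$, the induced map $\Aut(\PaCD)/\Gamma^k\to\Aut_v(\A)/\Gamma^k$ is injective.
\item The Lie algebra map $\gr\rp$ has a canonical left inverse. More precisely,
\[\gr\Aut_v(\A)\cong\mathfrak n\rtimes\gr\Aut(\PaCD),\]
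where $\mathfrak n$ is the closed ideal generated by the classes in $\Gamma^1/\Gamma^2$ of the automorphisms with trivial cap value.
\item The quotient map $\Aut(\PaCD)\to\Aut(\PaCD)/\Gamma^3$ extends along $\rp$ to a group homomorphism defined on $\Aut_v(\A)$.
\end{enumerate}
\end{thm*}

Since $\bigcap_k\Gamma^k$ is trivial, each of (1) and (2) implies that $\rp$ is injective. We do not prove the Alekseev-Torossian conjecture, which is equivalent to $\dim\mathfrak n=1$. Nor do we construct a retraction of groups beyond nilpotency class two.

\medskip

The depth filtration is not suited to this problem, because the depth-graded Lie algebra has relations such as $\{\sigma_3,\sigma_9\}=3\{\sigma_5,\sigma_7\}$. We use the block filtration of Charlton, Brown and Keilthy \cite{Cha21,Kei22} instead. Given the Deligne-Drinfel'd conjecture, part (1) is a short deduction from Brown's work. The new input for (2) and (3) is Theorem~\ref{thm:vanishing}: an element of the KV Lie algebra with zero divergence has no terms of block degree one.

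The analogue of Theorem~\ref{thm:vanishing} for multiple zeta values is Zagier's evaluation of $\zeta(2,\ldots,2,3,2,\ldots,2)$ \cite{Zag12}, read modulo products. Terasoma \cite{Ter13} derived that evaluation from the associator equations, and Willwacher \cite{Wil26a} extended Brown's argument to arbitrary choices of the elements $\sigma_n\in\grt$. For KV symmetries the pentagon equation is not known to hold, so a different argument is needed.

\subsection{Structure and Conventions}
Lie algebras and groups are defined over $\Q$, and matrices have complex entries. The \emph{weight} of a word in $x$ and $y$ is its length, and $(f\mid w)$ is the coefficient of a word $w$ in a non-commutative polynomial $f$. We write $\tr$ for the projection to cyclic words and $\Tr$ for the trace of a matrix. Our groups are exponentials of weight completions of positively graded Lie algebras, and the exponential map matches the two lower central series. We therefore work with graded Lie algebras, one weight at a time, and leave the completions implicit.

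Section~\ref{sec:prelim} translates the problem into a question about coefficients of words. Section~\ref{sec:splitting} proves the trace identity and constructs the splitting. Appendix~\ref{sec:appendix} contains a short proof of the form of Brown's theorem that we use.

\section{Preliminaries: Symmetry groups, potentials, and blocks}\label{sec:prelim}

\subsection{The two symmetry groups}
Let $\lie\subset\Q\langle x,y\rangle$ be the free Lie algebra on $x$ and $y$. The Lie algebra $\grt$ consists of the $\phi\in\lie$ which satisfy
\begin{equation}\label{eq:hexagon}
\phi(x,y)+\phi(y,x)=0,\qquad \phi(x,y)+\phi(y,z)+\phi(z,x)=0\quad\text{for } z=-x-y,
\end{equation}
together with the linearised pentagon equation \cite{Dri90}. Its bracket is the Ihara bracket
\[\{\phi,\phi'\}=D_\phi(\phi')-D_{\phi'}(\phi)+[\phi,\phi'],\]
where $D_\phi$ is the derivation given by $D_\phi(x)=0$ and $D_\phi(y)=[y,\phi]$. The following is the Deligne-Drinfel'd conjecture.

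\begin{theorem}[\cite{Bro12,Ope26}; see also \cite{Wil26b,Hir26}]\label{thm:DD}
The Lie algebra $\grt$ is freely generated by elements $\sigma_n$ of weight $n=3,5,7,\ldots$, and these satisfy $(\sigma_n\mid x^{n-1}y)\neq0$.
\end{theorem}

A \emph{special derivation} of weight $n\geq2$ is a pair $u=(a,b)$ of Lie polynomials of weight $n$ such that
\begin{equation}\label{eq:KV1}
[x,a]+[y,b]=0.
\end{equation}
It acts by $u(x)=[x,a]$ and $u(y)=[y,b]$. The bracket of special derivations is
\[[u,u']=\big(u(a')-u'(a)+[a,a'],\ u(b')-u'(b)+[b,b']\big).\]
Define $\partial_x$ and $\partial_y$ by $f=(\partial_xf)x+(\partial_yf)y$, and set $\dv(u)=\tr(x\,\partial_xa+y\,\partial_yb)$. Let $\fk$ be the span of the special derivations $u$ of weights $n\geq2$ for which
\begin{equation}\label{eq:KV2}
\dv(u)=s(u)\,\tr\big((x+y)^n-x^n-y^n\big)\quad\text{for some } s(u)\in\Q.
\end{equation}
By \cite[Section 4]{AT12}, the Lie algebra of $\KRV$ is the direct sum of Lie algebras $\krv=\Q\mathbf t\oplus\fk$, where $\mathbf t=(y,x)$ is central. The map $\rho$ is the exponential of the Lie algebra map
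\[\rho:\grt\to\fk,\qquad\rho(\phi)=\big(\phi(-x-y,x),\ \phi(-x-y,y)\big).\]

From the diagrammatic side we need only the square \eqref{eq:square} and the meaning of cap values. An automorphism $G\in\Aut_v(\A)$ sends the cap to $e^{c}$, where $c$ is a series of wheels, and $2c$ is the Duflo series of $\Theta(G)$ \cite{DHaR23,DHoR22}. Special derivations annihilate the right side of \eqref{eq:KV2}, so the Jacobian of $e^u$ equals $\dv(u)$ for $u\in\krv$. Hence, if $u_n$ is the weight $n$ component of $\log\Theta(G)$, then
\begin{equation}\label{eq:cap}
2c(\xi)=\sum_{n\geq2}s(u_n)\,\xi^n.
\end{equation}
For the same reason, the cocycle identity $\dv[u,u']=u\cdot\dv(u')-u'\cdot\dv(u)$ shows that $s$ vanishes on $[\fk,\fk]$.

\begin{lemma}\label{lem:psi}
For a special derivation $u=(a,b)$, put $\psi_u=b-a$. Then $\psi_{[u,u']}=\{\psi_u,\psi_{u'}\}$, and $\psi_{\rho(\phi)}=\phi$ for all $\phi\in\grt$.
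\end{lemma}
\begin{proof}
Write $\psi=\psi_u$ and $\psi'=\psi_{u'}$. Evaluating on $x$ and $y$ gives $u=D_\psi-\ad_a$. Therefore
\[\psi_{[u,u']}=D_\psi(\psi')-[a,\psi']-D_{\psi'}(\psi)+[a',\psi]+[\psi+a,\psi'+a']-[a,a']=\{\psi,\psi'\}.\]
The second claim says that $\phi(z,y)-\phi(z,x)=\phi(x,y)$, which follows from \eqref{eq:hexagon}.
\end{proof}

\subsection{The potential of a special derivation}
Following Drinfel'd \cite[Section 6]{Dri90}, we encode a special derivation by a cyclically invariant polynomial.

\begin{definition}
Let $u=(a,b)$ be a special derivation of weight $n\geq 2$, and put $N=n+1$. The \emph{potential} of $u$ is the function
\[h(w)=(xa+yb\mid w)\]
on words $w=w_1\cdots w_N$. For such a word, let $d(w)$ be the number of $i\in\Z/N$ with $w_i=w_{i+1}$.
\end{definition}

The letter changes an even number of times around a cyclic word, so $d(w)\equiv N\pmod 2$. We write $\overline w$ for the reverse of $w$. The antipode acts on Lie polynomials by $-1$, and so every $f\in\lie$ of weight $n$ satisfies
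\begin{equation}\label{eq:antipode}
(f\mid\overline w)=(-1)^{n-1}(f\mid w).
\end{equation}

\begin{lemma}\label{lem:potential}
The potential $h$ is invariant under cyclic rotation, and $h(\overline w)=(-1)^Nh(w)$. In particular, $h(w)=0$ whenever $d(w)=1$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:KV1} says that $xa+yb=ax+by$. Thus $h(xv)=(a\mid v)=h(vx)$ and $h(yv)=(b\mid v)=h(vy)$ for every word $v$ of weight $n$. This is cyclic invariance, and together with \eqref{eq:antipode} it gives the reversal formula. If $d(w)=1$, then $N$ is odd and $w$ is a rotation of an alternating palindrome, so $h(w)=-h(w)$.
\end{proof}

The next fact is from \cite[Section 4]{AT12}; we include the short proof.

\begin{lemma}\label{lem:duflo}
For every $u\in\fk$ of weight $n$ there is a $\phi\in\grt$ of weight $n$ with $\dv(u-\rho(\phi))=0$.
\end{lemma}
\begin{proof}
We compare coefficients of $\tr(x^{n-1}y)$ in \eqref{eq:KV2}. The coefficients in $a$ of the words with a single $y$ sum to zero, and $(a\mid x^{n-1}y)=h(x^ny)=(b\mid x^n)=0$. So $a$ does not contribute, and
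\[n\,s(u)=(b\mid x^{n-1}y)=h(yx^{n-1}y).\]
If $n$ is even, this vanishes by Lemma~\ref{lem:potential}, and we take $\phi=0$. If $n$ is odd, the same formula gives $n\,s(\rho(\sigma_n))=(\sigma_n\mid x^{n-1}y)\neq0$, and we take a multiple of $\sigma_n$.
\end{proof}

\subsection{The block filtration}

\begin{definition}
The \emph{block degree} of a word $w$ is the number of pairs of adjacent equal letters in the word $ywx$. Let $\B^k$ be the space of Lie polynomials, in weights at least two, all of whose words have block degree at least $k$.
\end{definition}

Up to conventions, this is the filtration studied in \cite{Kei22}, where the following compatibility also appears.

\begin{lemma}\label{lem:block}
We have $\{\B^j,\B^k\}\subseteq\B^{j+k}$.
\end{lemma}
\begin{proof}
Put $\phi\circ w=D_\phi(w)+\phi w$, so that $\{\phi,\phi'\}=\phi\circ\phi'-\phi'\circ\phi$. For a word $w$, the polynomial $\phi\circ w$ is a sum over the gaps between consecutive letters of $ywx$. One inserts $\phi$ in each gap $y|x$, inserts $-\phi$ in each gap $x|y$, and then deletes the two outer letters. Gaps between equal letters contribute zero. Inserting a word $v$ in a gap $y|x$ adds the block degree of $v$, and inserting it in a gap $x|y$ adds the block degree of $\overline v$. If $v$ occurs in $\phi\in\B^j$, then so does $\overline v$ by \eqref{eq:antipode}, so both numbers are at least $j$.
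\end{proof}

\begin{lemma}\label{lem:compare}
Let $u$ be a special derivation with potential $h$. If $h(w)=0$ whenever $d(w)\leq 2$, then $\psi_u\in\B^2$. In any case, $\psi_u\in\B^1$.
\end{lemma}
\begin{proof}
We have $(\psi_u\mid v)=h(yv)-h(xv)$. The numbers $d(yv)$ and $d(xv)$ count adjacent equal letters in $yvy$ and in $xvx$, so each differs from the block degree of $v$ by exactly one. If $v$ has block degree one, both are at most two. If $v$ has block degree zero, both equal one, and Lemma~\ref{lem:potential} applies.
\end{proof}

The next proposition is Brown's theorem on the level filtration \cite{Bro12}, in Keilthy's formulation \cite{Kei22}, combined with Theorem~\ref{thm:DD}. A proof in our conventions is given in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:brown}
For every $k\geq1$, we have $\grt\cap\B^k=\Gamma^k\grt$.
\end{prop}

\section{Deriving a splitting of the associated graded map}\label{sec:splitting}

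Most of this section is devoted to the following theorem.

\begin{theorem}\label{thm:vanishing}
Let $u$ be a special derivation of weight $n\geq2$ with $\dv(u)=0$. Then its potential vanishes on all words $w$ with $d(w)\leq2$. Consequently, $\psi_u\in\B^2$.
\end{theorem}

The plan is to regard the potential as a function of two matrices. The Lie condition and the divergence condition each provide operations on matrices which preserve the vanishing of this function. Starting from $1\times1$ matrices, we use them to reach a family of $4\times4$ matrices which detects the required coefficients. We fix $u=(a,b)$ as in Theorem~\ref{thm:vanishing} until its proof is complete.

\subsection{Evaluating the potential on matrices}
For endomorphisms $X,Y$ of a finite-dimensional space $V$, set
\[H(X,Y)=\Tr\big(X\,a(X,Y)+Y\,b(X,Y)\big)=\sum_wh(w)\Tr w(X,Y).\]
Next, let $M$ be an endomorphism of a direct sum $W_x\oplus W_y$, with projections $P_x,P_y$ and blocks $M_{xx},M_{xy},M_{yx},M_{yy}$. Set
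\begin{equation}\label{eq:K}
K(M)=H(P_xM,P_yM)=\sum_wh(w)\Tr\big(M_{w_1w_2}M_{w_2w_3}\cdots M_{w_Nw_1}\big).
\end{equation}

\begin{lemma}\label{lem:moves}
The functions $H$ and $K$ obey the following rules.
\begin{enumerate}
\item \emph{(Factorisation.)} Suppose that $X=i_xj_x$ and $Y=i_yj_y$, where $j_p:V\to W_p$ and $i_p:W_p\to V$. Then $H(X,Y)=K(M)$, where $M_{pq}=j_pi_q$.
\item \emph{(Tensor product.)} For pairs $(X,Y)$ on $V$ and $(X',Y')$ on $V'$,
\[H(X\otimes1+1\otimes X',\ Y\otimes1+1\otimes Y')=\dim(V')\,H(X,Y)+\dim(V)\,H(X',Y').\]
\item \emph{(Twist.)} $H(X+\lambda,Y+\mu)=H(X,Y)$ for all scalars $\lambda,\mu$.
\item \emph{(Shift.)} $K(M+\lambda)=K(M)$ for every scalar $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rule (1) is the cyclicity of the trace. Since $a$ is a Lie polynomial, its value on the tensor product is $a(X,Y)\otimes1+1\otimes a(X',Y')$, and the same holds for $b$. Lie polynomials of weight at least two have trace zero, so the cross terms in $H$ vanish. This proves (2). Such Lie polynomials also vanish on scalars, so $H=0$ in dimension one, and (3) is the case $\dim V'=1$ of (2).

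For (4), differentiate $K(M)=\sum_wh(w)\Tr(P_{w_1}M\cdots P_{w_N}M)$ in the direction of the identity. The $N$ resulting sums are equal, because $h$ is cyclically invariant. Thus
\[\frac{d}{d\lambda}\Big|_{\lambda=0}K(M+\lambda)=N\sum_wh(w)\Tr\big(P_{w_1}M\cdots P_{w_{N-1}}MP_{w_N}\big).\]
Only words with $w_N=w_1$ contribute. Since $h(xvx)=(\partial_xa\mid v)$ and $h(yvy)=(\partial_yb\mid v)$, the right side is $N$ times the value of $\dv(u)$ at $(P_xM,P_yM)$. It therefore vanishes for every $M$.
\end{proof}

Factorising a pair, shifting, and factorising back is the additive form, due to Dettweiler and Reiter \cite{DR00}, of Katz's middle convolution \cite{Kat96}. The description of the divergence as a contraction of adjacent equal letters, which underlies (4), can be found in \cite{NW25}.

\begin{lemma}\label{lem:ranktwo}
If $\dim V=2$, then $H(X,Y)=0$.
\end{lemma}
\begin{proof}
After a twist, $X$ and $Y$ are singular, so each factors through a line. Then $H(X,Y)=K(M)$ for a $2\times2$ matrix $M$. After a shift, $M$ is singular, so $M_{pq}=j_pi_q$ for some scalars $i_p,j_p$. By factorisation, $K(M)$ is a value of $H$ in dimension one, which is zero.
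\end{proof}

\subsection{A trace identity for Kronecker sums}
We first treat the pairs which are one convolution away from a tensor product of two-dimensional pairs. In the language of differential equations, this step relates a product of two Gauss equations to the Dotsenko-Fateev equation; compare \cite{EHKOSY}.

\begin{lemma}\label{lem:ladder}
Let $W$ be a finite-dimensional space, let $c,c'\in W$ and $r,r'\in W^*$, and consider the endomorphisms
\begin{equation}\label{eq:ladder}
X=\begin{pmatrix}\alpha&r&0\\0&0&c\\0&0&\alpha'\end{pmatrix},\qquad
Y=\begin{pmatrix}\beta&0&0\\c'&0&0\\0&r'&\beta'\end{pmatrix}
\end{equation}
of $\C\oplus W\oplus\C$. If $\alpha+\alpha'=\beta+\beta'$ and $\alpha\beta+rc'=\alpha'\beta'+r'c$, then $H(X,Y)=0$.
\end{lemma}
\begin{proof}
The factorisations
\[X=\begin{pmatrix}1&0\\0&c\\0&\alpha'\end{pmatrix}\begin{pmatrix}\alpha&r&0\\0&0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}\beta&0\\c'&0\\0&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&r'&\beta'\end{pmatrix}\]
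give $H(X,Y)=K(M)$, where
\begin{equation}\label{eq:ladderM}
M=\left(\begin{array}{cc|cc}\alpha&\mu&\omega&0\\0&\alpha'&0&1\\\hline1&0&\beta&0\\0&\omega&\nu&\beta'\end{array}\right),\qquad
\mu=rc,\quad\nu=r'c',\quad\omega=\alpha\beta+rc'.
\end{equation}
We show that $K$ vanishes on every matrix of this shape with $\alpha+\alpha'=\beta+\beta'$, whatever the values of $\mu$, $\nu$ and $\omega$. By a shift, we may assume that $\alpha'=-\alpha$ and $\beta'=-\beta$.

Take the tensor product of the two pairs
\[X_i=\begin{pmatrix}\alpha/2&l\\0&-\alpha/2\end{pmatrix},\qquad Y_i=\begin{pmatrix}\beta/2&0\\k_i&-\beta/2\end{pmatrix},\qquad i=1,2.\]
By Lemma~\ref{lem:ranktwo} and the tensor product rule, $H$ vanishes on it. In the standard basis of $\C^2\otimes\C^2$ it has the form \eqref{eq:ladder}, with $\dim W=2$, $\alpha'=-\alpha$, $\beta'=-\beta$, and
\[r=(l,l),\qquad c=(l,l)^T,\qquad c'=(k_2,k_1)^T,\qquad r'=(k_1,k_2).\]
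Its matrix \eqref{eq:ladderM} has $\mu=2l^2$, $\nu=2k_1k_2$ and $\omega=\alpha\beta+l(k_1+k_2)$. Every triple $(\mu,\nu,\omega)$ with $\mu\neq0$ arises in this way, and the case $\mu=0$ follows by continuity.
\end{proof}

Write $e_{ij}=e_i\otimes e_j$, and decompose $\C^2\otimes\C^2$ into
\[W_x=\langle e_{11},e_{22}\rangle\qquad\text{and}\qquad W_y=\langle e_{12},e_{21}\rangle.\]
The next proposition is the trace identity. It concerns $K$ rather than $H$, and is not an instance of the tensor product rule.

\begin{prop}\label{prop:kronecker}
For all $2\times2$ matrices $U$ and $U'$, we have $K(U\otimes1+1\otimes U')=0$.
\end{prop}
\begin{proof}
By continuity we may take $U$ and $U'$ to be generic. Put $M=U\otimes1+1\otimes U'$.

\smallskip
\noindent\emph{Step 1: reduction to dimension three.}
The value $K(M)$ is unchanged if we shift $U$ and $U'$, or conjugate them by diagonal matrices. We may thus assume that both annihilate $e_1-e_2$. Then $Ue_i=p_1e_1+p_2e_2$ and $U'e_i=q_1e_1+q_2e_2$ for $i=1,2$, with $q_1\neq0$, and
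\[Me_{ij}=p_1e_{1j}+p_2e_{2j}+q_1e_{i1}+q_2e_{i2}.\]
The operators $P_xM$ and $P_yM$ annihilate $e_{11}+e_{22}-e_{12}-e_{21}$. Let $X$ and $Y$ be the operators they induce on the quotient by this vector. Traces of non-empty words are unaffected, so $K(M)=H(X,Y)$. Explicitly,
\begin{align*}
Xe_{11}&=(p_1+q_1)e_{11},&Xe_{22}&=(p_2+q_2)e_{22},&Xe_{12}&=q_1e_{11}+p_2e_{22},\\
Ye_{11}&=q_2e_{12}+p_2e_{21},&Ye_{22}&=p_1e_{12}+q_1e_{21},&Ye_{12}&=(p_1+q_2)e_{12},
\end{align*}
where now $e_{21}=e_{11}+e_{22}-e_{12}$.

\smallskip
\noindent\emph{Step 2: a twist.}
Put $m=p_1+p_2+q_1+q_2$. In the basis
\[e_{22},\qquad q_1e_{11}-(p_1+q_1)e_{12}-p_2e_{22},\qquad e_{12},\]
the formulas above become
\[X-(p_1+q_1)=\begin{pmatrix}S&c\\0&0\end{pmatrix},\qquad Y-(p_1+q_2)=\begin{pmatrix}T&0\\r&0\end{pmatrix},\]
where $c=(2p_2,\,1)^T$, $r=(2p_1,\,-p_1m)$, and
\[S=\begin{pmatrix}p_2+q_2-p_1-q_1&-p_2m\\0&-p_1-q_1\end{pmatrix},\qquad
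T=\begin{pmatrix}p_2+q_1-p_1-q_2&0\\1&-p_1-q_2\end{pmatrix}.\]

\smallskip
\noindent\emph{Step 3: a convolution.}
For any data $(S,T,c,r)$ of these sizes, the factorisations $\binom10(S\ \ c)$ and $\binom Tr(1\ \ 0)$ give
\[H\left(\begin{pmatrix}S&c\\0&0\end{pmatrix},\begin{pmatrix}T&0\\r&0\end{pmatrix}\right)=K\begin{pmatrix}S&ST+cr\\1&T\end{pmatrix}.\]
By the shift rule, this value is the same for $(S+\lambda,T+\lambda,\tilde c,\tilde r)$, provided that $\tilde c\,\tilde r=cr-\lambda(S+T+\lambda)$. For our data and $\lambda=2p_1$,
\[cr-\lambda(S+T+\lambda)=\begin{pmatrix}4p_1p_2&-2p_1p_2m\\2p_1&-p_1m\end{pmatrix}-2p_1\begin{pmatrix}2p_2&-p_2m\\1&-q_1-q_2\end{pmatrix}=\begin{pmatrix}0&0\\0&\kappa\end{pmatrix},\]
where $\kappa=p_1(q_1+q_2-p_1-p_2)$. So we can take $\tilde c=(0,1)^T$ and $\tilde r=(0,\kappa)$.

\smallskip
\noindent\emph{Step 4: a second twist.}
The middle diagonal entries of the new pair are $p_1-q_1$ and $p_1-q_2$. Subtracting these scalars, we obtain
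\[K(M)=H\left(\begin{pmatrix}p_2+q_2&-p_2m&0\\0&0&1\\0&0&q_1-p_1\end{pmatrix},\ \begin{pmatrix}p_2+q_1&0&0\\1&0&0\\0&\kappa&q_2-p_1\end{pmatrix}\right).\]
This pair has the form \eqref{eq:ladder}. The two matrices have the same trace, and
\[(p_2+q_2)(p_2+q_1)-p_2m=q_1q_2-p_1p_2=(q_1-p_1)(q_2-p_1)+\kappa.\]
Lemma~\ref{lem:ladder} now gives $K(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
If $N$ is odd, then $d(w)\leq2$ forces $d(w)=1$, and Lemma~\ref{lem:potential} applies. Assume that $N$ is even. We apply Proposition~\ref{prop:kronecker} to
\[U=\frac12\begin{pmatrix}\alpha-\beta&t+t'\\t+t'&\beta-\alpha\end{pmatrix},\qquad
U'=\frac12\begin{pmatrix}\alpha+\beta&t-t'\\t-t'&-\alpha-\beta\end{pmatrix}.\]
In the bases $e_{11}\pm e_{22}$ of $W_x$ and $e_{21}\pm e_{12}$ of $W_y$, the blocks of $M=U\otimes1+1\otimes U'$ are
\[M_{xy}=M_{yx}=\begin{pmatrix}t&0\\0&t'\end{pmatrix},\qquad M_{xx}=\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M_{yy}=\beta\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
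So \eqref{eq:K} vanishes as a polynomial in $\alpha,\beta,t,t'$. The term of a word $w$ is homogeneous of degree $d(w)$ in $(\alpha,\beta)$, and we may treat each value of $d$ separately. Since $N$ is even, $h$ is constant on the orbits of rotation and reversal.

The words with $d(w)=0$ form one orbit, and each has trace $t^N+t'^N$. Hence $h$ vanishes on them.

Suppose that $d(w)=2$. The two repeats divide the other $N-2$ cyclically adjacent pairs of $w$ into two arcs, of lengths $k$ and $l$. The trace of $w$ in \eqref{eq:K} is then
\[\gamma\,(t^kt'^l+t^lt'^k),\]
where $\gamma\in\{\alpha^2,\alpha\beta,\beta^2\}$ records which letters are repeated. The monomial $\gamma$ and the unordered pair $\{k,l\}$ determine $w$ up to rotation and reversal. Distinct orbits therefore contribute linearly independent polynomials, and $h$ vanishes on each orbit. The last claim of the theorem follows from Lemma~\ref{lem:compare}.
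\end{proof}

\subsection{The splitting}
Set $\fk^k=\{u\in\fk\mid\psi_u\in\B^k\}$. Lemmas~\ref{lem:psi}, \ref{lem:block} and \ref{lem:compare} and Proposition~\ref{prop:brown} give
\begin{equation}\label{eq:filtration}
\fk^1=\fk,\qquad[\fk^j,\fk^k]\subseteq\fk^{j+k},\qquad\rho^{-1}(\fk^k)=\Gamma^k\grt.
\end{equation}
In particular, $\Gamma^k\fk\subseteq\fk^k$.

\begin{lemma}\label{lem:leading}
For every $k\geq1$, we have $\Gamma^k\fk\subseteq\rho(\Gamma^k\grt)+\fk^{k+1}$.
\end{lemma}
\begin{proof}
For $k=1$, combine Lemma~\ref{lem:duflo} with Theorem~\ref{thm:vanishing}. If the claim holds for $k$, then by \eqref{eq:filtration},
\[\Gamma^{k+1}\fk\subseteq\big[\rho(\grt)+\fk^2,\ \rho(\Gamma^k\grt)+\fk^{k+1}\big]\subseteq\rho(\Gamma^{k+1}\grt)+\fk^{k+2}.\qedhere\]
\end{proof}

\begin{cons}\label{cons:pi}
We define a linear map $\pi:\gr\krv\to\gr\grt$ as follows.
\begin{enumerate}
\item Set $\pi[\mathbf t]=0$.
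\item Given $u\in\Gamma^k\fk$, use Lemma~\ref{lem:leading} to choose $\phi\in\Gamma^k\grt$ with $u-\rho(\phi)\in\fk^{k+1}$.
\item By \eqref{eq:filtration}, the class of $\phi$ modulo $\Gamma^{k+1}\grt$ depends only on the class of $u$ modulo $\Gamma^{k+1}\fk$. Set $\pi[u]=[\phi]$.
\end{enumerate}
Through the isomorphisms $\tau$ and $\Theta$, we also regard $\pi$ as a map $\gr\Aut_v(\A)\to\gr\Aut(\PaCD)$.
\end{cons}

\begin{theorem}\label{thm:main}
The map $\rp:\Aut(\PaCD)\to\Aut_v(\A)$ has the following properties.
\begin{enumerate}
\item For every $k\geq1$, we have $\rp^{-1}\big(\Gamma^k\Aut_v(\A)\big)=\Gamma^k\Aut(\PaCD)$.
\item The map $\pi$ is a Lie algebra homomorphism, and $\pi\circ\gr\rp=\id$. On $\Gamma^1/\Gamma^2$, it sends the class of $G$ to the class of any $F$ such that $\rp(F)$ and $G$ have the same cap value, and this determines $\pi$. Its kernel is the closed ideal $\mathfrak n$ generated by the classes in $\Gamma^1/\Gamma^2$ of the automorphisms with trivial cap value.
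\item There is a homomorphism $\Aut_v(\A)\to\Aut(\PaCD)/\Gamma^3$ whose composite with $\rp$ is the quotient map.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:square}, it is enough to prove the corresponding statements for the map of graded Lie algebras $\rho:\grt\to\krv=\Q\mathbf t\oplus\fk$.

(1) By \eqref{eq:filtration}, we have $\Gamma^k\grt\subseteq\rho^{-1}(\Gamma^k\krv)\subseteq\rho^{-1}(\fk^k)=\Gamma^k\grt$.

(2) Suppose that $u\equiv\rho(\phi)$ modulo $\fk^{j+1}$ and $u'\equiv\rho(\phi')$ modulo $\fk^{k+1}$, where $\phi\in\Gamma^j\grt$ and $\phi'\in\Gamma^k\grt$. Then $[u,u']\equiv\rho\{\phi,\phi'\}$ modulo $\fk^{j+k+1}$, so $\pi$ preserves brackets. The identity $\pi\circ\gr\rho=\id$ holds by construction.

By \eqref{eq:cap}, equality of cap values means equality of divergences. If $u\in\fk$ and $\dv(u)=\dv(\rho(\phi))$, then $u-\rho(\phi)\in\fk^2$ by Theorem~\ref{thm:vanishing}, and so $\pi[u]=[\phi]$ in $\Gamma^1/\Gamma^2$. Such a $\phi$ always exists, by Lemma~\ref{lem:duflo}. This determines $\pi$, since $\gr\krv$ is generated by $\Gamma^1/\Gamma^2$. It also shows that $\mathfrak n\subseteq\ker\pi$, and that the subalgebra $\mathfrak n+\operatorname{im}(\gr\rho)$ contains $\Gamma^1/\Gamma^2$. This subalgebra is therefore all of $\gr\krv$. As $\pi$ is injective on $\operatorname{im}(\gr\rho)$, we conclude that $\ker\pi=\mathfrak n$.

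(3) By \eqref{eq:filtration}, $\rho$ embeds $\grt/\Gamma^3\grt$ in $\fk/\fk^3$. The ideal $\fk^2/\fk^3$ is central, and meets the image in $\Gamma^2\grt/\Gamma^3\grt$. Choose a graded complement $\mathfrak e$ to this intersection in $\fk^2/\fk^3$. Since $\fk=\rho(\grt)+\fk^2$, we obtain a direct sum of Lie algebras
\[\fk/\fk^3\cong(\grt/\Gamma^3\grt)\oplus\mathfrak e.\]
The required map is the projection of $\krv$ to the first summand.
\end{proof}

In the spirit of Vassiliev theory, call a regular function on a prounipotent group an \emph{invariant of type $k$} if its linear extension vanishes on the $(k+1)$-st power of the augmentation ideal $\mathcal I$.

\begin{cor}
Every invariant of type $k$ of $\Aut(\PaCD)$ is the pullback along $\rp$ of an invariant of type $k$ of $\Aut_v(\A)$.
\end{cor}
\begin{proof}
For a positively graded Lie algebra $\mathfrak l$, the $\mathcal I$-adic associated graded algebra of $U(\mathfrak l)$ is $U(\gr\mathfrak l)$, as one sees by applying the Poincar\'e-Birkhoff-Witt theorem to a basis adapted to the lower central series. The map $U(\gr\rho)$ has the left inverse $U(\pi)$. Hence $U(\grt)/\mathcal I^{k+1}\to U(\krv)/\mathcal I^{k+1}$ is injective, and the claim follows by taking graded duals.
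\end{proof}

\begin{cor}
The map $\GT_1\to\KV$ of \cite{AET10} is injective on every lower central quotient. It has a left inverse on associated graded Lie algebras, and a left inverse modulo $\Gamma^3$.
\end{cor}
\begin{proof}
The map from associators to KV solutions is a map of bi-torsors \cite{AET10}. A rational associator, which exists by \cite{Dri90}, therefore identifies $\GT_1\to\KV$ with $\GRT_1\to\KRV$.
\end{proof}

Two stronger statements remain unproved. The first is the Alekseev-Torossian conjecture. Since $\fk$ is positively graded, it equals $\rho(\grt)$ exactly when $\rho(\grt)$ surjects onto $\fk/[\fk,\fk]$, that is, exactly when $\mathfrak n=\Q\mathbf t$. The second is the existence of a retraction of groups $\KRV\to\GRT_1$. Our method does not reach this, because Theorem~\ref{thm:vanishing} does not control the terms of block degree two or more in a divergence-free derivation.

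\appendix

\section{The block filtration on \texorpdfstring{$\grt$}{grt1}}\label{sec:appendix}

We deduce Proposition~\ref{prop:brown} from the characteristic two theorem of \cite{Ope26}, in the form given by Willwacher \cite[Sections 1.1, 2.1 and 2.2]{Wil26b}. Let $\grt(\F_2)$ be the space of Lie polynomials over $\F_2$ which satisfy the antisymmetry, hexagon, cabling and pentagon equations. It contains the reduction modulo $2$ of every element of $\grt$ which lies in the free Lie ring over $\Z$. Give the letters $A,B,C$ the weights $2,1,2$.

\begin{theorem}[{\cite[Lemma 2.1, Theorem 2.2 and Lemma 2.3]{Wil26b}}]\label{thm:modtwo}
Each $\phi\in\grt(\F_2)$ of weight $n\geq3$ can be written uniquely as $P(x^2,y,[x,y])$, where $P(A,B,C)$ is a Lie polynomial over $\F_2$. The map $\phi\mapsto P(0,B,C)$ is injective. Its image lies in the Lie algebra generated by the elements $g_i=\ad_C^iB$, $i\geq1$, and these elements generate it freely.
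\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:brown}]
Lemmas~\ref{lem:psi} and \ref{lem:compare} show that $\grt\subseteq\B^1$. Hence $\Gamma^k\grt\subseteq\grt\cap\B^k$ by Lemma~\ref{lem:block}, and it remains to compare dimensions in each weight $n\geq3$.

Let $L$ be the intersection of the weight $n$ part of $\grt\cap\B^k$ with the free Lie ring over $\Z$. This lattice is saturated, so $L/2L$ embeds in $\grt(\F_2)$. Take $\phi\in L/2L$ and write $P(0,B,C)=\sum_jf_j$, where $f_j$ has degree $j$ in $B$. We claim that $f_j=0$ for $j<k$.

Order words lexicographically, with $x>y$. When a monomial in $B=y$ and $C=[x,y]$ is expanded, its largest word is obtained by replacing each $C$ with $xy$, and distinct monomials have distinct largest words. So if $f_j\neq0$, then $f_j(y,[x,y])$ contains a word $w$ which is a product of $j$ factors $y$ and some factors $xy$. This word has $j$ more letters $y$ than letters $x$, so it does not occur in any other $f_{j'}(y,[x,y])$. It does not contain $xx$, so it does not occur in the terms of $P$ which involve $A$. Thus $(\phi\mid w)\neq0$. The block degree of $w$ is $j$, and therefore $j\geq k$.

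Each $g_i$ contains $B$ exactly once. By the claim and Theorem~\ref{thm:modtwo}, $L/2L$ embeds in the weight $n$ part of the $k$-th lower central term of the free Lie algebra on the $g_i$. Since $g_i$ has weight $2i+1$, Theorem~\ref{thm:DD} shows that this space has the same dimension as the weight $n$ part of $\Gamma^k\grt$. This bounds the rank of $L$ as required.
\end{proof}

\end{document}
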